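\documentclass[11pt,a4paper]{article}
\usepackage{latexsym,amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}

\title{\sc Kernel Formulas of Finite Rank and the Universal Whitham Hierarchy
of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
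\maketitle

\begin{abstract}
We extend the kernel formula approach of Carroll and Kodama to the universal Whitham
hierarchy of any genus $g$ with any number of marked points. The resulting dispersionless
Hirota equations are polynomial: the defect of the genus-zero kernel formula has rank $3g$.
Conversely, we prove that every defect of finite rank comes from differentials on an algebraic
curve or on a double cover of it. Under a regularity condition at one initial point, the
hierarchy is equivalent to the vanishing of the minors of order $3g+1$ of one explicit matrix.
We also obtain a residue formula and corrected associativity equations for every solution.
\end{abstract}

\section{Introduction}

Solutions of dispersionless integrable hierarchies are encoded in a free energy $F$, whose
second derivatives obey algebraic relations known as dispersionless Hirota (dHirota) equations.
For the dispersionless KP (dKP) hierarchy these were found by Takasaki and Takebe \cite{TT95}.
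Carroll and Kodama \cite{CK95} recast them as an expansion of the Cauchy kernel, Teo \cite{Teo}
read them as identities for Grunsky coefficients, and Boyarsky et al.\ \cite{Boy} deduced from
them the associativity (WDVV) equations.

Krichever's universal Whitham hierarchy \cite{Kr94} is defined for curves of every genus. In
genus zero it is equivalent to a system of dHirota equations \cite{TT07}. Shen, Lee and Tu
\cite{SLT} derived that system from kernel formulas, showed that it implies the WDVV equations,
and asked how to carry the method to higher genus. The genus-zero system has since been
related to Hurwitz--Frobenius manifolds \cite{Bas,Ma}.

Less is known in positive genus. The closest result is due to Krichever, Marshakov and Zabrodin
\cite{KMZ}, who obtained Hirota-like equations for multiply connected domains from the Fay
identities. Those equations contain theta functions and derivatives in additional times, and
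they are derived from a curve given in advance. Elliptic curves have been recovered from the
dHirota equations of Pfaff type (see \cite{SZ} and references therein). Residue formulas and
WDVV equations are known for algebraic orbits and matrix model solutions \cite{Kr94,CMMV}.

In this work we answer the question of \cite{SLT} and prove a converse. From the Hessian of an
arbitrary function $F$ we build a matrix $R$ which measures the failure of the genus-zero kernel
formula. A second matrix $E$ measures the failure of its time derivatives. The results are these.
\begin{enumerate}
\item $R$ has finite rank exactly when the Hessian comes from an algebraic curve, possibly with
a double cover and finitely many extra poles (Theorem \ref{finite}). For normalized Abelian
differentials in genus $g$ the rank is $3g$, and this case is singled out by an algebraic
condition which we call regularity (Theorem \ref{regular}).
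\item $F$ is a free energy of genus $g$ if and only if its Hessian at one point is regular of
genus $g$ and $\rank(R\,|\,E)\le 3g$ near that point (Theorem \ref{main}).
\item Every solution satisfies WDVV equations with correction terms of rank at most $3g$
(Theorem \ref{wdvv}). For $g>0$ the genus-zero form of these equations is incompatible with a
nondegenerate metric (Theorem \ref{nogo}).
\end{enumerate}
Only the times attached to the marked points are used. The curve is reconstructed from $F$, and
no convergence of the generating series is assumed. To our knowledge, no polynomial system
equivalent to the hierarchy in arbitrary genus was known before. For $g=0$ one recovers the
results of \cite{TT07,SLT}.

Several tools are borrowed. The passage from a ring of Laurent series to a curve is the
Krichever correspondence \cite{Mum,MP}, and the genus-zero dHirota equations were interpreted as
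closure under multiplication in \cite{KO}. In positive genus the Hessian does not directly
supply a ring. It supplies a Lie algebra of vector fields, from which we extract a ring by
Razmyslov's Wronskian identity \cite{Raz}; see \cite{BI} for related results on such Lie
algebras. The link between bidifferentials and Lagrangian subspaces is classical
(see \cite{Loo}).

Section 2 recalls the Lax formulation. Section 3 contains the kernel formulas, the
reconstruction of the curve and the dHirota equations. Section 4 treats the associativity
equations, and Section 5 collects some remarks.

\section{Lax Formulation in Arbitrary Genus}

The times are $t_J$, where $J=(0,n)$ with $n\ge1$, or $J=(\al,n)$ with $1\le\al\le N$ and
$n\ge0$. They are the rescaled times $\hat t_J$ of \cite{SLT}. We write $I=(0,1)$,
$\pa_J=\pa/\pa t_J$, $F_J=\pa_JF$, and so on. As in \cite{KMZ}, only finitely many times are
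varied at once. Thus ``holomorphic'', ``open'' and ``near'' refer to restrictions to
finite-dimensional affine subspaces.

Let $\Ga$ be a connected compact Riemann surface of genus $g$ with distinct points
$P_0,\dots,P_N$ and formal local coordinates $z_\al=1/\lambda_\al$. Put
$\Ga^\circ=\Ga\setminus\{P_0,\dots,P_N\}$. A \emph{normalization} consists of cycles
$a_1,\dots,a_g\in H_1(\Ga^\circ,\C)$ with $a_i\circ a_j=0$ such that no nonzero holomorphic
differential has all its $a$-periods zero. The usual $a$-cycles are the basic example. We also
choose chains $\ga_\al$ from $P_0$ to $P_\al$ with $\ga_\al\circ a_i=0$.

Let $\Om_J$ be the Abelian integrals with zero $a$-periods and the following singularities. For
$n\ge1$, $\Om_{\al n}$ has the singular part $z_\al^{-n}/n$ at $P_\al$. The integral $\Om_{\al0}$
has the singular parts $-\log z_\al$ at $P_\al$ and $\log z_0$ at $P_0$. They have no constant
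term at $P_0$ and are continued to $P_\al$ along $\ga_\al$. A \emph{solution} of the hierarchy
\cite{Kr94} is a holomorphic family of such data, with locally constant $a_i$ and $\ga_\al$,
satisfying
\be
\pa_J\Om_K=\pa_K\Om_J\qquad\mbox{at fixed }z_\al,\quad \al=0,\dots,N.
\label{hier}
\ee
With $p=\Om_I$ as independent variable and $\{f,h\}=\pa_pf\,\pa_Ih-\pa_If\,\pa_ph$, these become
the Lax and Zakharov--Shabat equations
\[
\pa_J\lambda_\al=\{\Om_J,\lambda_\al\},\qquad \pa_J\Om_K-\pa_K\Om_J+\{\Om_K,\Om_J\}=0 .
\]
The additional times which exist for $g>0$ are kept fixed.

Put $D_0(z)=\sum_{n\ge1}z^n\pa_{0n}$ and $D_\al(z)=\sum_{n\ge0}z^n\pa_{\al n}$ for $\al\ge1$.
For any function $F$ define
\be
S_\al(z)=\sum_{n\ge1}t_{\al n}\frac{z^{-n}}{n}-t_{\al0}\log z-D_\al(z)F,
\qquad t_{00}=-\sum_{\al\ge1}t_{\al0}.
\label{S}
\ee
We call $F$ a \emph{free energy of genus $g$} if there is a solution for which, at every $P_\al$,
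each $\Om_J-\pa_JS_\al$ is a constant independent of $t$.

Locally every solution has a free energy. Indeed, write the regular part of $\Om_J$ at $P_\beta$
as $-\sum_m b_{J,\beta m}z^m$. By the Riemann bilinear relations $b_{JK}-b_{KJ}$ is constant, and
it vanishes unless both indices are of the form $(\al,0)$. By (\ref{hier}), $\pa_Lb_{JK}$ is then
totally symmetric. The free energy is unique up to affine terms and a quadratic form in the
$t_{\al0}$.

Throughout we assume
\be
F_{01,\al1}\ne0,\qquad \al=1,\dots,N.
\label{nd}
\ee
This says that $dp$ does not vanish at $P_1,\dots,P_N$, which is automatic in genus zero.

\section{Carroll--Kodama Approach in Arbitrary Genus}

\subsection{Kernel formulas}

In this subsection and the next, $(F_{JK})$ may be any symmetric matrix satisfying (\ref{nd}).
Let
\[
\cH_k=\bigoplus_{\al=0}^N\C((z_\al))\,dz_\al^k,\qquad
\cO_k=\bigoplus_{\al=0}^N\C[[z_\al]]\,dz_\al^k ,
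\]
so that $\cH_{-1}$ consists of vector fields. Products are taken componentwise, and $\Res$
denotes the sum of the $N+1$ residues. It pairs $\cH_k$ with $\cH_{1-k}$, and $\perp$ refers to
this pairing. Let $\cO_+\subset\cO_0$ consist of the elements whose component $\al=0$ has no
constant term.

Let $S_J=(\pa_JS_\al)_{\al}$ and $\om_J=dS_J\in\cH_1$. Explicitly, the component $\al$ of
$\om_{\beta n}$ is
\[
\Big(-\de_{\al\beta}z^{-n-1}+\de_{n0}\de_{\al0}z^{-1}
-\sum_{m\ge1}mF_{\beta n,\al m}z^{m-1}\Big)dz .
\]
Let $W$ be the span of all $\om_J$. Let $V$ be the span of $1$ and the $S_{\al n}$ with $n\ge1$.
For $u\in\cO_+$, the number $-\Res(u\,\om_{\beta m})$ is the coefficient of $z_\beta^m$ in $u$.
Hence $\Res(S_{\al n}\om_K)=F_{\al n,K}-F_{K,\al n}=0$ for $n\ge1$. Also $\Res\om_K=0$ and
$\cH_0=V\oplus\cO_+$. Therefore
\be
V=W^\perp,\qquad dV\subset W .
\label{VW}
\ee

By (\ref{nd}), $\om_I\cO_+$ consists of the differentials with at most a simple pole at $P_0$
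and no other pole. Thus $\cH_1=W\oplus\om_I\cO_+$, and there is a unique decomposition
\be
\frac{\om_J\om_K}{\om_I}=\sum_AC_{JK}^A\,\om_A+R_{JK},\qquad R_{JK}\in\om_I\cO_+,
\label{CR}
\ee
with a finite sum. The \emph{defect} $R$ is the matrix whose row $(J,K)$ lists the Laurent
coefficients of $R_{JK}$. Its entries and the $C^A_{JK}$ are universal polynomials in the
$F_{LM}$ and the $1/F_{01,\al1}$. For example, if $N=0$ then
\[
R_{02,02}=4\big(F_{01,03}-F_{02,02}-\tfrac12F_{01,01}^2+O(z)\big)dz ,
\]
whose leading coefficient is the dKP equation.

To write $R$ in closed form, introduce $p_\al(x)=\de_{\al0}/x-D_\al(x)F_I$ and the kernel
\be
G_{\al\beta}(x,y)=\frac{\de_{\al0}}{x}-\frac{\de_{\al\beta}}{x-y}-\pa_xD_\al(x)D_\beta(y)F .
\label{G}
\ee
When expanded in powers of $y$, $G_{\al\beta}(x,y)dx$ is the component $\al$ of
$\sum_ny^n\om_{\beta n}$.

\begin{lemma}[Kernel formula]\label{kernel}
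The component $\al$ of $\sum_{n,m}y^nw^mR_{\beta n,\ga m}$ is $R_{\al\beta\ga}(x;y,w)\,dx$, where
\be
\begin{split}
R_{\al\beta\ga}(x;y,w)={}&\frac{G_{\al\beta}(x,y)G_{\al\ga}(x,w)}{p_\al'(x)}\\
&-\frac{G_{\al\beta}(x,y)G_{\beta\ga}(y,w)}{p_\beta'(y)}
-\frac{G_{\al\ga}(x,w)G_{\ga\beta}(w,y)}{p_\ga'(w)} .
\end{split}
\label{ker}
\ee
\end{lemma}

\begin{proof}
The first term generates the left side of (\ref{CR}). The sum of the other two lies in
$W[[y,w]]$. This is clear for $\beta\ne\ga$, because $1/p_0'(y)=O(y^2)$. For $\beta=\ga$, the
product of that sum with $y-w$ lies in $W[[y,w]]$ and vanishes at $y=w$, so it is divisible by
$y-w$. In the whole expression the simple poles along $x=y$, $x=w$ and $y=w$ cancel. It is
therefore a power series in $x,y,w$, apart from a simple pole at $x=0$ when $\al=0$. The
uniqueness of (\ref{CR}) gives the claim.
\end{proof}

Consequently $\rank R\le r$ if and only if
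\be
\det\big[R_{\al_i\beta_j\ga_j}(x_i;y_j,w_j)\big]_{i,j=0}^{r}=0
\label{det}
\ee
for all labels $\al_i,\beta_j,\ga_j$, since the coefficients of these determinants are the minors
of $R$.

Let us check that $r=0$ is the genus-zero theory. If $R=0$, then $W/\om_I$ is a ring which
preserves $W$. It therefore preserves $V=W^\perp$, and so lies in $V$. Both spaces are
complementary to $\cO_+$, so $V=W/\om_I$. Put $p=S_I$ and $q_\al=p_\al(0)$ for $\al\ge1$. Then
$(p-q_\al)\om_{\al0}/\om_I$ lies in $V\cap\cO_0=\C$, and its value at $P_0$ is $-1$. It follows
that the $q_\al$ are distinct and that $V=\C[p,(p-q_1)^{-1},\dots,(p-q_N)^{-1}]$. Comparing
principal parts we obtain
\[
G_{\al\beta}(x,y)=\frac{p_\al'(x)}{p_\beta(y)-p_\al(x)} .
\]
These are the kernel formulas of \cite{CK95,SLT}.

\subsection{Defects of finite rank}

A subspace $U\subset\cH_k$ is \emph{discrete} if every $U\cap z^{-m}\cO_k$ is finite-dimensional.
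It is \emph{cocompact} if $U+z^{-m}\cO_k=\cH_k$ for some $m$. We use the following standard facts.
The operation $\perp$ exchanges the two properties, and $U^{\perp\perp}=U$ for discrete $U$. A
cocompact subspace of a discrete space has finite codimension in it.

A \emph{marked curve} is a compact Riemann surface $\Ga$, possibly disconnected, with distinct
points $P_0,\dots,P_N$ meeting every component and with formal coordinates $z_\al$. Let
$\cM_k\subset\cH_k$ be the space of meromorphic $k$-differentials holomorphic on $\Ga^\circ$. By
the Riemann--Roch theorem and Serre duality, $\cM_k$ is discrete and cocompact, and
$\cM_k^\perp=\cM_{1-k}$. Since $\Ga^\circ$ is affine, an $\cM_0$-submodule of $\cM_k$ without
common zeros on $\Ga^\circ$ equals $\cM_k$.

Let $Q\subset\cH_2$ be the span of all products $\om_J\om_K$, and let $\Lambda=\om_I^2\cO_+$.
By (\ref{CR}),
\be
\cH_2=\om_IW\oplus\Lambda,\qquad \om_IW\subset Q,\qquad
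\rank R=\dim Q/\om_IW=\dim Q\cap\Lambda .
\label{Q}
\ee
So $Q$ is always cocompact, and $R$ has finite rank exactly when $Q$ is discrete.

\begin{theorem}\label{finite}
The defect $R$ has finite rank if and only if there is a marked curve $\Ga$ on which all
$\om_J\om_K$ are meromorphic quadratic differentials, with poles on $\Ga^\circ$ bounded by one
fixed divisor. The marked curve is then unique, $\cM_2\subset Q$, and
\be
\rank R=3+3\sum_i(g_i-1)+\de,\qquad \de=\dim Q/\cM_2\ \ge\ |\Sigma| .
\label{rank}
\ee
Here the $g_i$ are the genera of the components, and $\Sigma\subset\Ga^\circ$ is the set of poles
of elements of $Q$. The $\om_J$ are odd meromorphic differentials on the double cover defined by
the square root of $\om_I^2$, and all branch points of this cover lie in $\Sigma$.
\end{theorem}

\begin{proof}
Suppose that $\Ga$ exists. Then $Q$ lies in the discrete space of quadratic differentials with
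the given bound on poles, so the rank is finite. Moreover $Q$ has finite codimension in that
space. Hence the meromorphic functions on $\Ga$ are exactly the ratios of elements of $Q$ with
invertible denominator, which proves uniqueness.

Now suppose that $Q$ is discrete.

\emph{Step 1: a Lie algebra.} The space $\g=Q^\perp\subset\cH_{-1}$ is discrete and cocompact.
By (\ref{VW}), $v\in\g$ if and only if $vW\subset V$. For $u,v\in\g$ and $\om\in W$ we have
\[
[u,v]\,\om=u\,d(v\om)-v\,d(u\om)\in V ,
\]
so $\g$ is a Lie algebra. The Lie derivative $\om\mapsto d(v\om)$ along $v\in\g$ preserves $W$,
and hence the Lie derivative also preserves $Q$.

\emph{Step 2: a ring.} Let $\cA=\{f\in\cH_0: f\g\subset\g\}$. This ring is discrete, because $\g$
is discrete and contains a field with all components nonzero. To see that it is cocompact we use
Razmyslov's identity
\be
\sum_{\pi\in S_3}\mathrm{sgn}(\pi)\,\ad v_{\pi(1)}\ad v_{\pi(2)}\ad v_{\pi(3)}\,u
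=-2\Wr(v_1,v_2,v_3)\,u ,
\label{raz}
\ee
where $\Wr$ is the Wronskian of the coefficients. It is enough to check it on the fields
$e_n=z^{n+1}\pa_z$. The operator $\ad e_a\ad e_b\ad e_c$ sends $e_n$ to
$(n-c)(n+c-b)(n+b+c-a)\,e_{n+a+b+c}$. The antisymmetrization of this cubic in $a,b,c$ is a
constant multiple of $(b-a)(c-a)(c-b)$. Setting $n=0$ gives the constant $-2$.

By (\ref{raz}), $\cA$ contains all Wronskians of elements of $\g$. Choose $m\ge0$ with
$\g+z^{-m}\cO_{-1}=\cH_{-1}$. Take $v_1,v_2\in\g$ with poles of exact orders $m+1$ and $m+2$ at
every point. For $n>m+2$ take $v_3\in\g$ congruent to $z_\al^{-n}\pa_{z_\al}$ modulo
$z^{-m}\cO_{-1}$. Then $\Wr(v_1,v_2,v_3)$ has a pole of exact order $n+2m+6$ in the component
$\al$, and of order at most $3m+6$ in the others. So $\cA$ is cocompact.

\emph{Step 3: a curve.} Choose $f\in\cA$ with a pole of the same order $n>0$ in every component,
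and put $\cA_k=\cA\cap z^{-k}\cO_0$. For large $k$ we have $\dim\cA_{k+1}/\cA_k=N+1$ and
$\cA_{k+n}=\cA_k+f\cA_k$. Hence $\cA$ is a finitely generated free $\C[f]$-module of rank
$\dim\cA/f\cA=n(N+1)$. This is also the dimension of $\cH_0$ over $\C((1/f))$. The map
\[
\cA\otimes_{\C[f]}\C((1/f))\longrightarrow\cH_0
\]
has dense image by cocompactness, so it is an isomorphism. The reduced algebra
$\cA\otimes_{\C[f]}\C(f)$ is the ring of meromorphic functions on a compact Riemann surface $\Ga$.
The isomorphism says that $f$ has exactly $N+1$ poles $P_\al$, with local fields $\C((z_\al))$.
Thus $\Ga$ is a marked curve.

Being integral over $\C[f]$, the ring $\cA$ lies in $\cM_0$. The quotient is finite-dimensional,
so $\phi(f)\cM_0\subset\cA$ for some polynomial $\phi\ne0$.

\emph{Step 4: $\g\subset\cM_{-1}$.} For $h\in\cA$ and $u,v\in\g$ we have
$v(h)u=[v,hu]-h[v,u]\in\g$. So $\g$ acts on $\cA$, and in particular $v=v(f)/df$ is meromorphic.
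Suppose that $v$ has a pole of order $k\ge1$ at $e\in\Ga^\circ$. By Step 3, some $h\in\cA$
vanishes at $e$ to an order $l$ not divisible by $k+1$. Then $v^j(h)\in\cA$ has order $l-j(k+1)$
at $e$ for every $j$, which is impossible.

As in Step 3, it follows that $\psi(f)\cM_{-1}\subset\g\subset\cM_{-1}$ for some polynomial
$\psi\ne0$. Passing to orthogonals,
\[
\cM_2\subset Q\subset\psi(f)^{-1}\cM_2 .
\]

\emph{Step 5: the rank.} Consider the index
$\dim(U\cap\Lambda)-\dim\cH_2/(U+\Lambda)$. For $U=Q$ it equals $\rank R$, by (\ref{Q}). For
$U=\cM_2$ it is the Euler characteristic of the sheaf of quadratic differentials with at most a
triple pole at $P_0$, which is $3+3\sum(g_i-1)$. The two indices differ by $\de$.

If $v\in\g$ did not vanish at a point of $\Sigma$, repeated Lie derivatives along $v$ would
produce elements of $Q$ with poles of unbounded order there. So $\g$ vanishes on $\Sigma$, and
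$\de=\dim\cM_{-1}/\g\ge|\Sigma|$.

Finally, $\om_J/\om_I=\om_J\om_I/\om_I^2$ is meromorphic on $\Ga$, so $\om_J$ is an odd
differential on the double cover. At a branch point every $\om_J^2$ has odd order or vanishes
identically. If this point were outside $\Sigma$, then all $\om_J^2$, and hence all of $Q$, would
vanish there. This contradicts $\cM_2\subset Q$.
\end{proof}

Double covers do occur. Let $\Ga$ be connected of genus $g$, and take a connected double cover
with $b$ branch points in $\Ga^\circ$. Let the $\om_J$ be the normalized Prym differentials,
expanded at one preimage of each $P_\al$, and assume (\ref{nd}). On $\Ga^\circ$ their products
have at most simple poles, located at the branch points. So $\de=b$ and $\rank R=3g+b$.

There is also a gap: for $N=0$ the rank is never $1$. Otherwise (\ref{rank}) would give
$\Ga=\mathbb P^1$, $\Sigma=\{e\}$ and $\g=\{v\in\cM_{-1}:v(e)=0\}$. Then some $\om_J^2$ would have
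a simple pole at $e$, so the cover would have exactly one branch point, which is impossible. Thus
the $2\times2$ minors of $R$ already imply all dHirota equations of the dKP hierarchy.

We now isolate the case of Abelian differentials. For $\om=a\,dz$ and $\eta=b\,dz$ put
$[\om,\eta]=(ab'-a'b)\,dz^3$. This does not depend on the coordinate. We call $(F_{JK})$
\emph{regular} if $R$ has finite rank and every $\om_J^3$ is a finite linear combination of the
$[\om_K,\om_L]$.

Let $u=(u_\al)$ be local primitives, at the marked points, of one differential in $\cM_1$. For a
path $c$ from $P_\al$ to $P_\beta$, let $\Per_cu$ be the constant obtained by continuing $u_\al$
along $c$ and subtracting $u_\beta$. Branches of logarithms are fixed if they occur. We extend
$\Per_c$ linearly to chains. On closed cycles it is the ordinary period.

\begin{theorem}\label{regular}
The matrix $(F_{JK})$ is regular if and only if $\om_J=d\Om_J$ for all $J$, for some connected
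marked curve with a normalization. If the curve has genus $g$, then $Q=\cM_2$, $\rank R=3g$, and
\be
V=\{f\in\cH_0:\ df\in\cM_1,\ \Per_{a_i}f=\Per_{\ga_\al}f=0\ \mbox{for all }i,\al\}.
\label{Vper}
\ee
\end{theorem}

In this situation we say that $(F_{JK})$ is \emph{regular of genus $g$}.

\begin{proof}
Let $(F_{JK})$ be regular, and let $\Ga$ be given by Theorem \ref{finite}. The functions
$f_J=\om_J/\om_I$ are meromorphic on $\Ga$, and so are the brackets
$[\om_K,\om_L]=\om_I^2(f_K\,df_L-f_L\,df_K)$. By regularity $\om_I=\om_I^3/\om_I^2$ is meromorphic
on $\Ga$, and hence so is every $\om_J$. Suppose that the largest pole order of the $\om_J$ at
some $e\in\Ga^\circ$ is $m>0$. Then some cube has a pole of order $3m$ at $e$, while all brackets
have poles of order at most $2m$. This contradicts regularity, so $W\subset\cM_1$. The residue
theorem for $\om_{\al0}$ shows that $P_\al$ and $P_0$ lie on the same component. Thus $\Ga$ is
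connected.

It remains to show that $W\subset\cM_1$, with $\Ga$ connected of genus $g$, implies regularity and
all the other assertions. By (\ref{VW}), $\cM_0\subset V$ and $d\cM_0\subset W$. We use the
identities
\[
2h\,df\,dk=df\,d(hk)+dk\,d(hf)-dh\,d(fk),\qquad [df,d(f^2)]=2(df)^3 .
\]
By the first, the products of two elements of $d\cM_0$ span an $\cM_0$-module. It has no common
zeros, so
\be
d\cM_0\cdot d\cM_0=Q=\cM_2 .
\label{exact}
\ee
Now (\ref{rank}) gives $\rank R=3g$. By the second identity and polarization, the span of the
brackets contains $\cM_2\cdot d\cM_0=\cM_3$. So $(F_{JK})$ is regular.

Recall that $\cM_1/d\cM_0=H^1(\Ga^\circ,\C)$. Let $\fa\subset H_1(\Ga^\circ,\C)$ be the annihilator
of $W/d\cM_0$. The space $W$ is complementary in $\cM_1$ to $\cM_1\cap\om_I\cO_+$, which is the
space of holomorphic differentials on $\Ga$. So $\fa$ has dimension $g$ and is dual to that space.
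We must show that $\fa$ is isotropic.

Let $f\in\cH_0$ with $df\in\cM_1$. Let $\chi$ be a cutoff function supported near the marked
points and equal to $1$ close to them. The closed form $\theta=df-d(\chi f)$ has compact support
in $\Ga^\circ$, and $\int_c\theta=\Per_cf$. Let $c(f)\in H_1(\Ga^\circ,\C)$ be its Poincar\'e dual.
Stokes' formula gives the bilinear relation
\[
2\pi i\Res(f\om)=\int_\Ga\theta\wedge\om=\oint_{c(f)}\om\quad(\om\in\cM_1),
\qquad \Per_cf=\pm\,c(f)\circ c .
\]
The map $f\mapsto c(f)$ has kernel $\cM_0$. It is onto, because $\{f:df\in\cM_1\}/\cM_0$ and
$H_1(\Ga^\circ,\C)$ both have dimension $2g+N$. By (\ref{VW}), $V$ is the preimage of $\fa$. Given
$a,a'\in\fa$, write $a=c(f)$ with $f\in V$. Then $df\in W$, so $a\circ a'=\pm\oint_{a'}df=0$.

Thus a basis $a_i$ of $\fa$ is a normalization, and $\om_J=d\Om_J$. The orthogonal of $\fa$ in
$H_1(\Ga,\{P_\al\};\C)$ has dimension $g+N$ and is spanned by the $a_i$ and $\ga_\al$. This gives
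(\ref{Vper}).
\end{proof}

For instance, take $N=0$ and a torus with its flat coordinate $z$. Then $\om_I=-(\wp+c)\,dz$ for
a constant $c$. The $R_{JK}$ span the three-dimensional space with basis $dz/(\wp+c)$,
$\wp\,dz/(\wp+c)$, $\wp'dz/(\wp+c)$.

\subsection{Dispersionless Hirota equations}

By Theorem \ref{regular}, a free energy of genus $g$ satisfies the second order equations
(\ref{det}) with $r=3g$. These do not see how the normalization depends on the times, and they do
not contain the $F_{\al0,\beta0}$. We therefore append to $R$ the columns
\be
E_{JK,L}=F_{JKL}-\sum_AC^A_{JK}F_{ALI},
\label{E}
\ee
one for each $L$. By the proof of Lemma \ref{kernel}, their generating function is
\[
\sum_{n,m}y^nw^mE_{\beta n\,\ga m,\,L}=D_\beta(y)D_\ga(w)F_L
+G_{\beta\ga}(y,w)\frac{\pa_Lp_\beta(y)}{p'_\beta(y)}
+G_{\ga\beta}(w,y)\frac{\pa_Lp_\ga(w)}{p'_\ga(w)} .
\]
The \emph{dHirota equations of genus $g$} are
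\be
\rank(R\,|\,E)\le3g .
\label{dH}
\ee
After clearing powers of $F_{01,\al1}$, they are polynomial equations with constant coefficients
in the second and third derivatives of $F$.

\begin{theorem}\label{main}
Let $F$ be holomorphic near $t^\circ$ and satisfy (\ref{nd}). Then $F$ is a free energy of genus
$g$ near $t^\circ$ if and only if its Hessian at $t^\circ$ is regular of genus $g$ and (\ref{dH})
holds near $t^\circ$.
\end{theorem}

For $g=0$, regularity follows from $R=0$, as we saw in Section 3.1. In general it is enough to
impose it at one point, because of the next lemma.

\begin{lemma}\label{open}
Suppose that the Hessian at $t^\circ$ is regular of genus $g$, and that $\rank R\le3g$ near
$t^\circ$. Then the Hessian is regular of genus $g$ near $t^\circ$. The marked curves and the
differentials $\om_J$ form a holomorphic family.
\end{lemma}

\begin{proof}
Choose $3g$ of the $\om_IR_{JK}$ which are independent at $t^\circ$, and $3g$ Laurent coefficients
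which detect their independence. Let $\Lambda'\subset\Lambda$ be the subspace where these
coefficients vanish. It does not depend on $t$. Near $t^\circ$ the rank equals $3g$, and
\[
\cH_2=Q(t)\oplus\Lambda',\qquad \cH_{-1}=\g(t)\oplus\Lambda'^{\perp} .
\]
The matrix entries of the projections are holomorphic in $t$. Choose $m\ge0$ with
$\Lambda'^\perp\subset z^{-m}\cO_{-1}$. Projecting the monomials outside $\Lambda'^\perp$ gives a
holomorphic basis of $\g(t)$. For $n>m$ it contains fields
$v_{\al,n}\equiv z_\al^{-n}\pa_{z_\al}$ modulo $z^{-m}\cO_{-1}$.

We first show that $[\g(t),\g(t)]=\g(t)$. At $t^\circ$ we have $\g=\cM_{-1}$. There the claim
follows from
\[
[v,fhv]+[fv,hv]=2f\,v(h)\,v\qquad(f,h\in\cM_0),
\]
because the right sides span a submodule without common zeros.

Now fix $k>m$ and put $v=\sum_\al v_{\al,k}$. For $n>k$, the bracket $[v,v_{\al,n}]$ equals
$(k-n)z_\al^{-n-k-1}\pa_{z_\al}$ plus poles of lower order. Subtracting multiples of these
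brackets defines a projection of $\g(t)$ onto $\g(t)\cap z^{-2k-1}\cO_{-1}$. This space has
constant finite dimension, and the projection is holomorphic in $t$. At $t^\circ$ the space is
spanned by the projections of finitely many brackets of basis fields. The same is then true near
$t^\circ$, which proves the claim.

Theorem \ref{finite} provides a marked curve $\Ga(t)$, and $\g(t)$ vanishes on $\Sigma(t)$. If
$l\ge1$ were the least order of vanishing of $\g(t)$ at a point of $\Sigma(t)$, all brackets would
vanish there to order at least $2l>l$. So $\Sigma(t)$ is empty. Hence $Q(t)=\cM_2$, and
$\sum(g_i-1)=g-1$ by (\ref{rank}).

The space $Q(t)\cap z^{-5}\cO_2$ has a basis with holomorphic Laurent coefficients. It is a
complete linear system of degree at least $2g_i+1$ on the $i$-th component. It therefore embeds
$\Ga(t)$ in a fixed projective space, with a fixed Hilbert polynomial. For a sufficiently large
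degree, depending only on this polynomial, the forms vanishing on $\Ga(t)$ make up a space of
constant dimension, and these spaces embed the Hilbert scheme in a Grassmannian
\cite[Ch.~IX]{ACG}. Such a space is the kernel of the substitution of the Laurent series, so it
varies holomorphically. Thus the $\Ga(t)$ form a flat holomorphic family with smooth fibres. The
Laurent series are formal arcs in the fibres, so $P_\al$ and the coefficients of $z_\al$ are
holomorphic as well. Since $\Ga(t^\circ)$ is connected of genus $g$, so are the nearby fibres.

Finally, $q=\om_I^2$ is a holomorphic family of quadratic differentials, and its square root has
no branch points. The monodromy of $\sqrt q$ can be computed on loops which avoid the zeros and
poles of $q(t^\circ)$. It is therefore constant in $t$, and hence trivial. It follows that
$\om_J=\epsilon_\al\eta_J$ at $P_\al$, where $\eta_J\in\cM_1$, the signs $\epsilon_\al=\pm1$ do not
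depend on $J$, and $\epsilon_0=1$. The residue theorem for $\eta_{\al0}$ gives $\epsilon_\al=1$.
So $W\subset\cM_1$, and the proof of Theorem \ref{regular} applies. Each $\om_J$ is holomorphic in
$t$, because it has bounded poles and holomorphic Laurent coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Under either hypothesis we have a holomorphic family of connected marked curves with
$W\subset\cM_1$. Fix $t$ and $L$. Since $\Ga^\circ$ is affine, $\pa_L$ lifts to a vector field
$\nabla_L$ of the total space along the fibre $\Ga(t)$, holomorphic on $\Ga^\circ$ and meromorphic
at the marked points. In the coordinates $(z_\al,t)$ it reads $\nabla_L=\pa_L-v_L$ with
$v_L\in\cH_{-1}$. Put
\[
f_{LJ}=\nabla_LS_J=\pa_LS_J-v_L\om_J\in\cH_0 .
\]
The operator $\nabla_L$ commutes with analytic continuation, so
\be
df_{LJ}\in\cM_1,\qquad \Per_cf_{LJ}=\pa_L\Per_cS_J
\label{GM}
\ee
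for every locally constant chain $c$. By (\ref{S}), $\pa_LS_J=(-D_\al(z)F_{JL})_\al$ lies in
$\cO_+$. Hence
\be
\Res(f_{LJ}\om_K)=F_{JKL}-\Res(v_L\om_J\om_K).
\label{var}
\ee

Suppose that $F$ is a free energy. By Theorem \ref{regular}, its Hessian is regular and
$\rank R=3g$. The periods of $S_J$ along $a_i$ and $\ga_\al$ are constant. So (\ref{GM}) and
(\ref{Vper}) give $f_{LJ}\in V$, and (\ref{var}) becomes a variational formula of Rauch's type,
\be
F_{JKL}=\Res(v_L\om_J\om_K).
\label{rauch}
\ee
Therefore $E_{JK,L}=\Res(v_L\om_IR_{JK})$. Each column of $E$ is thus a finite combination of
columns of $R$, which proves (\ref{dH}).

Conversely, assume (\ref{dH}) and regularity at $t^\circ$. By Lemma \ref{open}, the matrices $R$
and $(R\,|\,E)$ both have rank $3g$ near $t^\circ$. So every linear relation among the rows of $R$
also holds among the rows of $E$. A finite relation $\sum c^{JK}\om_J\om_K=0$ gives
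$\sum c^{JK}C^A_{JK}=0$ and $\sum c^{JK}R_{JK}=0$. It therefore gives $\sum c^{JK}F_{JKL}=0$. By
(\ref{var}), there is a linear form $s_L$ on $Q$ with
\[
s_L(\om_J\om_K)=\Res(f_{LJ}\om_K).
\]

We claim that $s_L=0$. Let $h\in\cM_0$. By the Riemann--Roch theorem, $h$ extends to a holomorphic
family of such functions with poles of bounded order. Since $\cM_0\subset V$, we can write
$h=c(t)+\sum c^J(t)S_J$. The sum is finite, it contains only indices $(\al,n)$ with $n\ge1$, and
its coefficients are holomorphic. Then
\[
\sum c^Jf_{LJ}=\nabla_Lh-\pa_Lc-\sum(\pa_Lc^J)S_J\in V,
\]
because $\nabla_Lh\in\cM_0$. Hence $s_L$ vanishes on $dh\cdot W$. By (\ref{exact}) such products
span $Q$, and the claim follows.

Thus $f_{LJ}\in W^\perp=V$, and in particular $df_{LJ}\in W$. By (\ref{GM}), the subbundle
$W/d\cM_0$ of the flat bundle $H^1(\Ga^\circ,\C)$ is preserved by differentiation. So it is
locally constant, and so is its annihilator $\fa$. We may then choose locally constant $a_i$ and
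$\ga_\al$. By (\ref{GM}) and (\ref{Vper}), $\Per_{\ga_\al}S_J$ does not depend on $t$. This says
that $\Om_J-\pa_JS_\al$ is a constant independent of $t$. Equations (\ref{hier}) now follow from
$\pa_J\pa_KS_\al=\pa_K\pa_JS_\al$.
\end{proof}

\section{Associativity Equations in Arbitrary Genus}

In this section $F$ is a free energy of genus $g$, and the times are fixed.

\subsection{Residue formula}

For algebraic orbits, the third derivatives of $F$ are sums of residues at finitely many critical
points \cite{Kr94}. The following formula holds for every solution.

\begin{lemma}\label{residue}
There is $\xi\in\cH_{-2}$ such that, for all $J,K,L$,
\be
F_{JKL}=\Res(\xi\,\om_J\om_K\om_L).
\label{res}
\ee
\end{lemma}

\begin{proof}
Put $h_{LJ}=f_{LJ}-f_{JL}=v_J\om_L-v_L\om_J$. Then $dh_{LJ}\in\cM_1$, and at every marked point
\[
h_{LJ}\,\om_K+h_{JK}\,\om_L+h_{KL}\,\om_J=0 .
\]
Continue this identity along a path $c$ from $P_\al$ to $P_\beta$, and subtract the identity at
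$P_\beta$. The result is a linear relation among $\om_J,\om_K,\om_L$ with constant coefficients.
For distinct $J,K,L$ it forces $\Per_ch_{LJ}=0$. So $h_{LJ}\in\cM_0$, and
\be
\Res(v_J\om_L\eta)=\Res(v_L\om_J\eta)\qquad\mbox{for all }\eta\in\cM_1 .
\label{sym}
\ee
Since $d\cM_0\subset W$, the $\om_A$ have no common zero on $\Ga^\circ$. Hence there are finitely
many $u^A\in\cM_{-1}$ with $\sum u^A\om_A=1$. Put $\xi=\sum u^Av_A$. Applying (\ref{sym}) with
$\eta=u^A\om_J\om_K$, and then (\ref{rauch}), we find
\[
\Res(\xi\,\om_J\om_K\om_L)=\sum_A\Res(v_L\,u^A\om_A\,\om_J\om_K)=F_{JKL}. \qedhere
\]
\end{proof}

\subsection{From dHirota to corrected WDVV}

\begin{theorem}\label{wdvv}
There is a symmetric bilinear form $\sigma$ on the $3g$-dimensional span of the $R_{JK}$ such that
\be
X_{JKLM}=\sum_AC^A_{JK}F_{ALM}+\sum_BC^B_{LM}E_{JK,B}+\sigma(R_{JK},R_{LM})
\label{X}
\ee
is symmetric in all four indices. All sums are finite.
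\end{theorem}

\begin{proof}
Put $\sigma(\rho,\rho')=\Res(\xi\,\om_I\rho\rho')$. By (\ref{CR}) and (\ref{res}),
$E_{JK,B}=\Res(\xi\,\om_IR_{JK}\om_B)$. Applying (\ref{CR}) first to $\om_J\om_K$ and then to
$\om_L\om_M$, we obtain
\[
\Res\Big(\xi\,\frac{\om_J\om_K\om_L\om_M}{\om_I}\Big)
=\sum_AC^A_{JK}F_{ALM}+\Res(\xi\,R_{JK}\om_L\om_M)=X_{JKLM}.
\]
The left side is symmetric.
\end{proof}

For $g=0$ only the first term of (\ref{X}) survives, and we recover the WDVV equations of
\cite{Boy,SLT}. In general the other two terms depend on the pair $(J,K)$ only through $R_{JK}$,
and they do so linearly. As a matrix in $(J,K)$ and $(L,M)$, their sum has rank at most $3g$.

\subsection{Finite-dimensional reductions}

In genus zero the third derivatives are expressed through the metric $\eta_{JK}=F_{JKI}$ by finite
sums. One might try to keep this property for $g>0$ by changing the structure constants. That is
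possible only when the metric has finite rank.

\begin{theorem}\label{nogo}
Let $g\ge1$. Suppose that there are numbers $\tilde C^A_{JK}$, finitely many nonzero for each pair
$(J,K)$, such that $F_{JKL}=\sum_A\tilde C^A_{JK}\eta_{AL}$ for all $J,K,L$. Then there is an
effective divisor $Z$ on $\Ga^\circ$ such that $\Res(\xi\rho)=0$ for every $\rho\in\cM_3$
vanishing on $Z$. In particular $\eta$ has rank at most $\deg Z$.
\end{theorem}

\begin{proof}
Let $\mathcal N=\{q\in\cM_2:\Res(\xi q\om)=0\mbox{ for all }\om\in W\}$. The hypothesis says that
$\om_J\om_K-\om_I\sum_A\tilde C^A_{JK}\om_A\in\mathcal N$. Hence $Q=\om_IW+\mathcal N$, and
$\dim\mathcal N\ge3g$ by (\ref{Q}). Each $q\in\mathcal N$ defines a linear form
$\om\mapsto\Res(\xi q\om)$ on $\cM_1/W$, which has dimension $g<3g$. So some $q\ne0$ satisfies
$\Res(\xi q\om)=0$ for all $\om\in\cM_1$. Let $Z$ be the divisor of $q$ on $\Ga^\circ$. The
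elements of $\cM_3$ vanishing on $Z$ form the space $q\cM_1$, which proves the first assertion. By
(\ref{res}), every element of $W$ vanishing on $Z$ lies in the kernel of $\eta$.
\end{proof}

Conversely, suppose that such a divisor $Z$ exists and avoids the zeros of $dp$. Elements of
$d\cM_0\subset W$ have arbitrary jets along $Z$. So we can choose $\sum_A\tilde C^A_{JK}\om_A$ to
agree with $\om_J\om_K/\om_I$ along $Z$. Then $F_{JKL}=\sum_A\tilde C^A_{JK}\eta_{AL}$. Moreover
$\sum_A\tilde C^A_{JK}F_{ALM}$ depends only on the jet of $\om_J\om_K\om_L\om_M/\om_I$ along $Z$,
and is therefore symmetric. This is the known mechanism behind the WDVV equations on algebraic
orbits \cite{Kr94,CMMV}.

\section{Concluding Remarks}

The kernel formula of Carroll and Kodama holds in every genus up to a defect of rank $3g$. This
rank condition, extended to the third derivatives, replaces the genus-zero dHirota equations. With
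regular initial data it determines the curve and is equivalent to the hierarchy. It also leads to
associativity equations for all solutions.

Three points about the scope should be noted. First, the equations admit normalizations with
complex coefficients. Since the normalization is constant in time, the initial Hessian decides
whether it comes from ordinary $a$-cycles. Second, the rank alone does not imply regularity, since
unramified Prym kernels also have rank $3g$. Third, for double covers and extra poles we have
classified the Hessians but have not studied their evolution. It is natural to ask whether the
dispersionless hierarchies of Pfaff type \cite{SZ} can be characterized by the rank conditions of
Theorem \ref{finite} in the same way.

\end{document}
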